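# Harmonic covers of skeleta without simultaneous toroidal models, and a question of Kato

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waeterschoot proved that a finite morphism between two toroidal schemes induces a harmonic cover of skeleta satisfying a Riemann–Hurwitz formula. We remove the hypothesis that the covering scheme is toroidal, in every dimension. The formula acquires a local error term, whose pushforward is effective and detects the failure of toroidality. We also decide, for relative curves, Kato's question whether the hypothesis can be achieved by blowing up. It can for every Galois cover, and it cannot in general.

## 1. Introduction

Let $k$ be a complete discretely valued field with uniformiser $\pi$ and algebraically closed residue field $\kappa$. A *toroidal scheme* is a proper flat integral $k^\circ$-scheme $X$ with a log regular Zariski log structure whose boundary $D$ contains the special fibre. Put $U=X\setminus D$ and $n=\dim X-1$. Let $K$ be the function field and $\Sigma\subset U^{\rm an}$ the skeleton.

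Let $L/K$ be a finite extension, $f:X'\to X$ the normalisation, and $\phi:\Sigma'\to\Sigma$ the full preimage of the skeleton. We call $f$ *toroidal over* $x\in X$ if, at each $y$ above $x$, the pair $(X',f^{-1}D)$ is log regular and its characteristic lattice has the same rank as the one at $x$.

The rank condition is treated as automatic in [W1, Lemma 3.8]. It can fail: the function $u+v$ maps the node $uv=\pi$ to a smooth point. The proofs in [W1] use it, so we include it in the definition.

### Previous results

Suppose $f$ is toroidal everywhere. Waeterschoot [W1] proved that $\phi$ is balanced. For simplicial skeleta he proved that $\phi$ is harmonic. If also $k$ is perfect and $f$ is étale over $U$, he proved that the Laplacian of the different is the relative canonical divisor. This builds on the slope formula of [GRW] and on the theory for curves over algebraically closed fields [CTT].

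Without a model upstairs, preimages of skeleta are known to be piecewise linear [D]. Piecewise linearity of the different is announced in [HT]. For curves, [W2] gives a numerical criterion for a graph to be a skeleton.

Kato asked whether, for $f$ étale over $U$, some log regular modification of $X$ has log regular normalisation ([K1, §12.4.1], in the form of [W1, Remark 3.6], where it is described as wide open). This is known for tame covers and, by Abhyankar, for $\mathbb Z/p$-covers when $\dim X=2$. Piltant [P] has local results for surfaces along a valuation, in the defectless and degree $p$ cases.

### New results

Call $X$ *adapted* if $f$ is toroidal over the generic point of each stratum in the special fibre. Faces of dimension $n$ and $n-1$ are *facets* and *ridges*. A face $\sigma$ has a lattice $M_\sigma$ of integral affine functions. A ridge $\tau$ corresponds to a curve in the special fibre, with normalisation $C_\tau$. For $\tau'$ above $\tau$ put
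$$e_{\tau'}=[M_{\tau'}:M_\tau],\qquad d_{\tau'}=\deg(C_{\tau'}\to C_\tau),$$
$$\mathcal K(\tau)=2g(C_\tau)-2+\#\{\text{facets}\supset\tau\},\qquad \mathcal K_{\Sigma'/\Sigma}(\tau')=\mathcal K(\tau')-d_{\tau'}\mathcal K(\tau).$$

**Theorem A.** For any finite extension $L/K$, some toroidal subdivision of $X$ is adapted. If $X$ is adapted, the following hold.

1. $\Sigma'$ is a $\mathbb Z$-PL complex and $\phi$ is balanced of degree $[L:K]$. That is, for every facet $\sigma\supset\tau$,
$$\sum_{\sigma'\supset\tau',\ \sigma'\mapsto\sigma}[M_{\sigma'}:M_\sigma]=e_{\tau'}d_{\tau'},\qquad\sum_{\tau'\mapsto\tau}e_{\tau'}d_{\tau'}=[L:K].$$
2. $\Sigma'$ has a canonical Laplacian, defined in (3), which is that of [W1] when $f$ is toroidal. The map $\phi$ is harmonic: $\Delta(F\circ\phi)(\tau')=d_{\tau'}\,\Delta F(\tau)$.

**Theorem B.** Let $X$ be adapted and $f$ étale over $U$.

1. The logarithmic different $\delta$ is $\mathbb Z$-affine on each face of $\Sigma'$, and
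$$\Delta\delta=\mathcal K_{\Sigma'/\Sigma}+R,$$
where $R(\tau')$ is the finite sum of the local terms (5).
2. For every ridge $\tau$ we have $\sum_{\tau'\mapsto\tau}e_{\tau'}R(\tau')\ge0$.
3. Equality holds in (2) if and only if, after a further subdivision, $f$ is toroidal over all of $C_{\tau_1}$ for some ridge $\tau_1\subset\tau$. In that case every $R(\tau')$ above $\tau$ vanishes. For $n=1$, we have $R=0$ if and only if $f$ is toroidal everywhere.

In [W1] each coefficient is divided by the conformal volume of its ridge. In that normalisation $d_{\tau'}$ becomes $e_{\tau'}d_{\tau'}$ in A(2), and B(2) says that $\phi_*R$ is effective. If $f$ is toroidal, then $X$ is already adapted and $R=0$. So we recover the theorems of [W1] on toroidal covers, without simpliciality or perfectness.

**Theorem C.** Let $n=1$, let $L/K$ be Galois with any group, and let $f$ be étale over $U$. There is a modification $X_1\to X$, an isomorphism over $U$, such that $X_1$ is regular with strict normal crossings (snc) boundary and its normalisation in $L$ is toroidal over all of $X_1$.

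**Theorem D.** Let $k=\kappa((\pi))$ have characteristic $p>0$. Consider the finite étale cover of $\mathbb G_m=\operatorname{Spec}k[T^{\pm1}]$ given by
$$z^{p^2+1}=T,\qquad y^{p^3}+y^{p^2}-y=z^{p^2}+z^p-\frac1{\pi z}.$$
There is no toroidal model $X$ of $\mathbb P^1_k$ with $0,\infty\in D$ for which $(X',f^{-1}D)$ is log regular.

Thus Kato's question has a negative answer, even without the rank condition. For this cover the error term $R$ is nonzero on every adapted model. We do not settle the Galois case for $n\ge2$, and the counterexample is in equal characteristic only.

## 2. Adapted models

### Monomial valuations

Let $x$ lie in the special fibre. Let $A=\mathcal O_{X,x}$, with characteristic monoid $P$ and lattice $M$. Choose a chart $s:M\to K^\times$. Let $I$ be the ideal generated by $s(P\setminus0)$, and put $O=A/I$. Write $A[Q]$ for $A[s(Q)]$.

A *weight* is a total group order on $M$, or a homomorphism $\alpha:M\to\mathbb R$, for which $P\setminus0$ is positive. An injective real weight is called *generic*; it is also an order. We use the following standard facts ([K1, §§3, 6, 10, 11], [BM, §3]). They also hold for the henselisation $A^h$.

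- **(F1)** $\operatorname{Spec}A[M]=U\times_X\operatorname{Spec}A$, and $A[M]^\times=A^\times s(M)$.
- **(F2)** Each nonzero $a\in A$ is a finite sum $\sum a_ms(m)$ with $m\in P$ and $a_m\in A\setminus I$. Given a weight, the least exponent defines the *monomial valuation* $v$, and $\operatorname{gr}_vA=O[P]$. The real weights with $\alpha(\pi)=1$ form an open face of $\Sigma$.
- **(F3)** Fix an order. For an fs monoid $P\subset Q\subset M_{\ge0}$, let $A_Q$ be the localisation of $A[Q]$ at $(\mathfrak m_A,s(Q\setminus0))$. It is a local ring of a toroidal subdivision, with monoid $Q$ and the same $O$.

Orders reduce to real weights in (F2), since any order agrees with a real weight on a given finite set. By (F2), every element of $A[M]$ with $v\ge0$ lies in $A[Q]$ for large $Q$. If $O$ is a field, then $\bigcup_Q A_Q$ is the valuation ring of $v$.

If $O$ is a discrete valuation ring, we write $c=x$. For generic $v$, composing with the valuation of $O$ gives a valuation
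$$v_c=(v,\operatorname{ord}_c):K^\times\to\Gamma_c=M\oplus\mathbb Z. \tag{1}$$
Here $\operatorname{ord}_c(a)$ is the order of the residue of $a/s(v(a))$. It does not depend on $s$, and it is nonnegative on $A[M]$.

Let $B=\mathcal O_{X',y}$ with $y$ above $x$. If a valuation $u$ of $K$ dominates $A$, then $A^h\subset K_u^h$ and
$$B^h\otimes_{A^h}K_u^h=\prod L^h_{u'}, \tag{2}$$
where $u'$ runs over the extensions of $u$ centred at $y$. In particular, such an extension exists.

Suppose $f$ is toroidal over $x$, with monoid $P'$, lattice $M'$ and chart $s'$ at $y$. The boundary divisors through $y$ map onto those through $x$. As the ranks agree, $M$ has finite index in $M'$, and $P'$ is the saturation of $P$ in $M'$. Hence toroidality passes to generisations. It is preserved by subdivisions, since a subdivision of a log regular scheme is normal.

### A criterion for log regularity

**Lemma 1.** Let $O$ be a field or a discrete valuation ring, and let $v$ be generic. Put $\hat v=v$ or $\hat v=v_c$ respectively. Suppose exactly one extension $\hat w$ of $\hat v$ is centred at $y$. Let $w\mid v$ be its coarsening, with value group $M'$. Let $O'$ be the valuation ring induced by $\hat w$ on the residue field of $w$. Assume that

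- $B\to O'$ is surjective, and
- some homomorphism $s':M'\to L^\times$ satisfies $s'(m)/s(m)\in B^\times$ for all $m\in M$.

Then $(X',f^{-1}D)$ is log regular at $y$, with lattice $M'$.

*Proof.* Let $P'$ be the saturation of $P$ in $M'$. By normality $s'(P')\subset B$. Let $J$ be the ideal generated by $s'(P'\setminus0)$.

For $0\ne b\in B$, let $a_1,\dots,a_N\in A^h$ be the coefficients of its characteristic polynomial for $B^h/A^h$. By (2) and uniqueness of $\hat w$,
$$\hat v(a_N)=N\hat w(b),\qquad v(a_i)\ge i\,w(b).$$
The first relation shows that $m=w(b)$ lies in $P'$ and that the residue of $b/s'(m)$ lies in $O'$. So $w(b-us'(m))>w(b)$ for some $u\in B$.

The set $\alpha(P')\subset\mathbb R$ is discrete. Hence any $b$ with $w(b)>0$ is congruent modulo $J$ to elements of arbitrarily large value. By the second relation and (F2), such elements are integral over $I^rB^h$ with $r$ arbitrarily large. The ring $B^h$ is analytically unramified, so Rees's theorem [R] gives $\overline{I^rB^h}\subset IB^h$ for large $r$. Thus $b\in J$.

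Therefore $B/J=O'$. This ring is regular, of dimension $\dim B-\operatorname{rank}M'$. ∎

### Existence of adapted subdivisions

The local step below is a version of simultaneous log uniformisation of Abhyankar valuations; compare [T, §5].

Let $x$ be the generic point of a stratum in the special fibre. Fix an order, with monomial valuation $v$, and let $w_i$ be the extensions of $v$ to $L$. Denote their value groups by $M_i$ and their residue fields by $\kappa_i$.

The generalised stability theorem [Ku] says that a valued function field without transcendence defect over a defectless field is defectless. It applies to $(K,v)$ over $k$, so
$$\sum_i[M_i:M]\,[\kappa_i:\kappa(x)]=[L:K].$$

Choose homomorphic sections $s_i:M_i\to L^\times$ of $w_i$. The valuation ring of $w_i$ is the union of the local rings at its centres on the normalisations of the $A_Q$. So for large $Q$ the centres $y_i$ are distinct, the residue field at $y_i$ is $\kappa_i$, and $s_i(m)/s(m)$ is a unit at $y_i$ for all $m\in M$.

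Now take a generic monomial valuation of $A_Q$. Each $y_i$ is the centre of an extension of it. The value group of that extension contains $M_i$, and its residue field contains $\kappa_i$. By the fundamental inequality these inclusions are equalities and there are no other extensions. By Lemma 1, $f$ is toroidal over the closed point of $A_Q$.

The orders with $P\ge0$ form a compact subset of $\{0,1\}^M$, and each condition $Q\ge0$ is open. So finitely many of the monoids $Q$ suffice. Every point of the dual cone of $P$ is refined by such an order, so the dual cones of these $Q$ cover it. Do this for each stratum, and choose a subdivision of the cone complex that refines these finitely many coverings. That subdivision is adapted. ∎

From now on $X$ is adapted, except in §§6–8.

**Lemma 2.** Let $x$ be the generic point of a stratum in the special fibre, and let $y$ lie above $x$. Let $b_i$ be the products $u\,s'(m)$, where $u$ runs over lifts of a basis of $\kappa(y)/\kappa(x)$ and $m$ over representatives of $M'/M$. Then $(b_i)$ is a basis of $B^h[M']$ over $A^h[M]$, and it is orthogonal for every weight.

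*Proof.* The leading forms are a basis of $\kappa(y)[M']$ over $\kappa(x)[M]$. This gives independence and orthogonality.

Let $E$ be the $A^h$-span of those $s(m_0)b_i$, with $m_0\in M$, whose exponent lies in $P'$. For $m\in P'$ we have $s'(m)B^h\subset E+s'(m)\mathfrak m_{B^h}$. The ideal $\mathfrak m_{B^h}$ is generated by monomials, so $B^h=E+\mathfrak m_{B^h}^r$ for all $r$. Nakayama's lemma gives $E=B^h$. ∎

It follows that $\sum_y[M':M][\kappa(y):\kappa(x)]=[L:K]$. So each monomial valuation at $x$ is defectless in $L$, and its extensions are exactly the monomial valuations of the same weight at the points $y$.

Thus $\Sigma'$ is a $\mathbb Z$-PL complex with one face for each such $y$, with lattice $M'$, mapping bijectively to the face of $x$. As with dual complexes, two faces may meet in several faces. This also proves the second formula of A(1).

## 3. Balancing and harmonicity

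Fix ridges $\tau'\mapsto\tau$, and write $C'\to C$ for $C_{\tau'}\to C_\tau$. Fix a generic point $v$ of $\tau$, and let $w\in\tau'$ lie above it.

For a closed point $c'\in C'$ above $c\in C$, let $\epsilon_{c'}$ be the ramification index. Let $w_{c'}\mid v_c$ be the composite valuations, with value groups $\Gamma_{c'}\supset\Gamma_c$. Then
$$0\to\mathbb Z\to\Gamma_{c'}\to M_{\tau'}\to0$$
is exact, and $[\Gamma_{c'}:\Gamma_c]=e_{\tau'}\epsilon_{c'}$. In particular $v_c$ is defectless in $L$.

The facets $\sigma\supset\tau$ correspond to the zero-dimensional strata $c\in C$. For these, $v_c$ is the monomial valuation of an order on $M_\sigma$. Compare the two descriptions of its extensions. The facets $\sigma'\supset\tau'$ above $\sigma$ correspond to the points $c'$ above $c$, and $M_{\sigma'}=\Gamma_{c'}$. Summing $e_{\tau'}\epsilon_{c'}$ proves A(1).

Call the remaining points of $C$ and $C'$ *free*. At a free point, (1) splits $\Gamma_{c'}\otimes\mathbb Q=\Gamma_c\otimes\mathbb Q$. Put $\operatorname{ord}_{c'}=\epsilon_{c'}\operatorname{ord}_c$. This map is the identity on $\mathbb Z\subset\Gamma_{c'}$. Define the integer $\nu_{c'}\ge1$ by
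$$\operatorname{ord}_{c'}(\Gamma_{c'})=\tfrac1{\nu_{c'}}\mathbb Z.$$

Let $F$ be $\mathbb Q$-affine on the faces of $\Sigma'$. Define $F_{c'}\in\Gamma_{c'}\otimes\mathbb Q$ as follows. If $c'$ corresponds to $\sigma'$, it is $F|_{\sigma'}$. If $c'$ is free, it is the lift of $F|_{\tau'}$ killed by $\operatorname{ord}_{c'}$. Choose $g\in L^\times\otimes\mathbb Q$ with $w(g)=F|_{\tau'}$, and set
$$\Delta F(\tau')=\sum_{c'\in C'}\bigl(F_{c'}-w_{c'}(g)\bigr). \tag{3}$$

Each term lies in $\mathbb Z\otimes\mathbb Q=\mathbb Q$. If $g$ is a rational power of a monomial in a chart of $X$, then almost all terms vanish and no term depends on $v$. Changing $g$ adds the degree of a principal $\mathbb Q$-divisor, which is zero. So (3) is well defined.

If $F$ is constant on $\tau'$, as it always is for $n=1$, then (3) is the sum of the outgoing slopes. If $f$ is toroidal, (3) is the degree on $C'$ of the $\mathbb Q$-Cartier divisor defined by $F$. By the Poincaré–Lelong formula of [W1], this is the Laplacian used there.

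For a function $F\circ\phi$, take $g\in K^\times\otimes\mathbb Q$. The term at $c'$ is then $\epsilon_{c'}$ times the term at $c$. Summing proves A(2). ∎

## 4. The Riemann–Hurwitz formula

In this section and the next, $f$ is étale over $U$.

Let $u$ be a valuation of $K$, of any rank, that is defectless in $L$. Let $u'\mid u$. For a nonzero linear form $\lambda:L_{u'}^h\to K_u^h$ put
$$u'(\lambda)=\min_{b\ne0}\bigl(u(\lambda b)-u'(b)\bigr).$$
The minimum is attained on any orthogonal basis, and $u'(\lambda(g\,\cdot))=u'(g)+u'(\lambda)$. Define $\delta(u')=u'(\operatorname{Tr})$.

Suppose $u'$ is discrete and normalised, with ramification index $\epsilon$. Then
$$u'(\lambda)=\operatorname{ord}(\lambda)+1-\epsilon, \tag{4}$$
where $\operatorname{ord}(\lambda)$ is the order of $\lambda$ in the invertible module $\operatorname{Hom}(\mathcal O_{u'},\mathcal O_u)$. Indeed, a generator is integral on elements of value $0,\dots,\epsilon-1$, and is non-integral on some element of value $-1$. So at divisorial points $\delta$ is the logarithmic different of [W1]; see [W2, §2].

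**Lemma 3.**

(a) If $(b_i)$ is a basis of $L/K$ that is orthogonal for $\mu=\min_{u'}u'$, then
$$u(\operatorname{disc}(b_i))=2\sum_i\mu(b_i)+\sum_{u'}[L^h_{u'}:K^h_u]\,\delta(u').$$

(b) Let $u'_0\mid u_0$ be coarsenings of $u'\mid u$, and let $\bar u'$ be the residual valuation. Let $\lambda$ be a nonzero linear form on $L^h_{u_0'}$. Then $u'(\lambda)$ maps to $u'_0(\lambda)$. If $u'_0(\lambda)=0$, then $\lambda$ has a nonzero reduction $\bar\lambda$ between the residue fields of $u_0'$ and $u_0$, and $u'(\lambda)=\bar u'(\bar\lambda)$.

*Proof.* (a) The determinant of a change between orthogonal bases has value equal to the difference of the sums of their values. So we may pass to $K_u^h$ and to one factor. The trace-dual basis $(b_i^*)$ is then orthogonal, with $u'(b_i^*)=-u'(b_i)-\delta(u')$. The discriminant is the determinant expressing $(b_i)$ in terms of $(b_i^*)$.

(b) Replace $K,L$ by their henselisations at $u_0,u'_0$. Scale $\lambda$ so that $u_0'(\lambda)=0$. Then $u_0(\lambda b)\ge u_0'(b)$ for all $b$. Equality holds for some $b$, and any such $b$ can be scaled by $K^\times$ to a $u_0'$-unit. So $\bar\lambda\ne0$.

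The extension $K_u^h/K$ is unramified for $u_0$, and its residue field is the henselisation at the residual valuation. Hence $u_0$-orthogonal bases stay orthogonal, and the inequality persists on $L^h_{u'}$. The reduction there is the component of $\bar\lambda$ at $\bar u'$. This component is nonzero, since $\bar\lambda$ generates the dual of the residue field of $u_0'$ as a module over that field. The minimum defining $u'(\lambda)$ may therefore be taken over $u'_0$-units $b$ with $\bar\lambda\bar b\neq0$. It equals $\bar u'(\bar\lambda)$. ∎

*Proof of B(1).* Take the basis of Lemma 2, with exponents $m_1,\dots,m_N$. By étaleness and (F1), its discriminant is a unit times some $s(m)$. By Lemma 3(a), applied over $A^h$,
$$\delta=\frac1N\Bigl(m-2\sum m_i\Bigr)$$
for every weight at $y$. Taking the weight to be an order shows that this element lies in $M'$. An order on the lattice of a face lifts lexicographically to an order on $M'$. So by Lemma 3(b) these affine functions are compatible with restriction to faces.

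Return to the notation of §3. For free $c'$ define
$$r_{c'}=1-\epsilon_{c'}-\operatorname{ord}_{c'}\delta(w_{c'}),\qquad R(\tau')=\sum_{c'\text{ free}}r_{c'}. \tag{5}$$

As in [CTT], we reduce a rescaled trace. Choose $g\in L$ with $w(g)=\delta(w)$, and let $\lambda=\operatorname{Tr}(g^{-1}\cdot)$. Then $\bar\lambda$ is a nonzero rational section of the relative dualising sheaf of $C'\to C$. That sheaf has degree $2g(C')-2-d_{\tau'}(2g(C)-2)$, even when $C'\to C$ is inseparable. Let $o_{c'}$ be the order of $\bar\lambda$ at $c'$. Lemma 3(b) and (4) give
$$\delta(w_{c'})-w_{c'}(g)=o_{c'}+1-\epsilon_{c'}.$$

At a facet, the left side is the term of $\Delta\delta$ in (3). At a free point, that term is the left side minus $\operatorname{ord}_{c'}\delta(w_{c'})$, which is $o_{c'}+r_{c'}$. So almost all $r_{c'}$ vanish, and
$$\Delta\delta(\tau')=\sum_{c'}o_{c'}+\sum_{c'\text{ not free}}(1-\epsilon_{c'})+R(\tau')=\mathcal K_{\Sigma'/\Sigma}(\tau')+R(\tau').$$
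In particular, $R(\tau')$ does not depend on $v$. ∎

## 5. Positivity of the error term

The argument compares two discriminants, in the spirit of Kato's vanishing cycle formula [K2].

Fix a free point $c\in C$. Let $c'$ run over the points above $c$ on all the curves $C_{\tau'}$, and write $e_{c'}=e_{\tau'}$. Put $A=\mathcal O_{X,c}$ and $\mathcal A=A[M]$. Let $\mathcal B$ be the integral closure of $\mathcal A$ in $L$. Write
$$\mu=\min_{c'}w_{c'}=(\mu_1,\mu_2),$$
with values in $(M\oplus\mathbb Z)\otimes\mathbb Q$. Leading forms are taken for $\mu_1$.

Use weak approximation, first for the real valuations above $v$ and then on the curves $C_{\tau'}$. It gives a $\mu$-orthogonal basis $(x_i)$ of $L$ whose values run through $\bigsqcup_{c'}\Gamma_{c'}/\Gamma_c$. Scale it so that $0\le\mu_2(x_i)<1$.

The group $\Gamma_{c'}/\Gamma_c$ has order $e_{c'}\epsilon_{c'}$, and $\operatorname{ord}_c$ maps it onto $\frac1{\epsilon_{c'}\nu_{c'}}\mathbb Z/\mathbb Z$. Hence
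$$2\sum_i\mu_2(x_i)=\sum_{c'}e_{c'}(\epsilon_{c'}-1/\nu_{c'}).$$
By Lemma 3(a) and (5),
$$\operatorname{ord}_c\operatorname{disc}(x_i)=\sum_{c'}e_{c'}\bigl(1-1/\nu_{c'}-r_{c'}\bigr). \tag{6}$$

The leading forms of the elements with $\mu_2\ge0$ span the graded module $\mathcal N=\bigoplus_iO[M]\tilde x_i$. If $b\in\mathcal B$ has characteristic coefficients $a_j\in\mathcal A$, then $\mu(b)=\min_jv_c(a_j)/j$. So $\mu_2(b)\ge0$, and $\operatorname{gr}\mathcal B$ is a graded submodule of $\mathcal N$ of full rank.

A graded $O[M]$-module amounts to one $O$-module for each class of degrees modulo $M$. So $\operatorname{gr}\mathcal B$ is free, of some finite total colength $\ell_c\ge0$ in $\mathcal N$. Lift a homogeneous basis to elements $b_i\in\mathcal B$. Then
$$\operatorname{ord}_c\operatorname{disc}(b_i)=\operatorname{ord}_c\operatorname{disc}(x_i)+2\ell_c. \tag{7}$$

**Lemma 4.** $\operatorname{ord}_c\operatorname{disc}(b_i)=0$.

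*Proof.* Let $\bar{\mathcal A}$ be the $v$-adic closure of $\mathcal A$ in $K$. It is a ring on which $\operatorname{ord}_c\ge0$. We claim that the coordinates $a_i$ of any $b=\sum a_ib_i\in\mathcal B$ lie in $\bar{\mathcal A}$.

After multiplying $b$ by a monomial, write $a_i=g_i/h$ with $g_i,h\in A[Q]$ and $v(h)=0$, for one monoid $Q$ as in (F3). If $a_ib_i$ contributes to the leading form of $b$, then $\tilde a_i\in O[M]$. So we can cancel that contribution by subtracting $u\,s(v(g_i))\,b_i$ with $u\in A$. This replaces $g_i$ by $g_i-u\,s(v(g_i))h$, which lies in $A[Q]$ and has larger value.

Repeat. All values of the $g_i$ lie in the discrete set $\alpha(Q)$, so the remainders tend to zero. This proves the claim.

Consequently every determinant $\det\operatorname{Tr}(y_iz_j)$ with $y_i,z_j\in\mathcal B$ lies in $\operatorname{disc}(b_i)\bar{\mathcal A}$. These determinants generate the unit ideal of $\mathcal A$, because $\mathcal B/\mathcal A$ is étale. So $\operatorname{disc}(b_i)\in\mathcal A$ is a unit of $\bar{\mathcal A}$. ∎

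Combining (6), (7) and Lemma 4 gives the exact formula
$$\sum_{c'\mapsto c}e_{c'}r_{c'}=2\ell_c+\sum_{c'\mapsto c}e_{c'}\Bigl(1-\frac1{\nu_{c'}}\Bigr)\ \ge\ 0. \tag{8}$$
Summing over $c$ proves B(2).

*Proof of B(3).* Suppose $f$ is toroidal over $c$, and let $y$ lie above $c$. The proof of (8) applies equally to $A^h\to\mathcal O^h_{X',y}$. There only one $c'$ occurs. By (F2) we have $\nu_{c'}=1$ and $\operatorname{gr}\mathcal B=\mathcal N$. So $r_{c'}=0$.

A subdivision with $v\in\tau_1\subset\tau$ changes neither the curve $C$, nor its free points, nor the splittings (1). So the condition in B(3) makes every $R(\tau')$ above $\tau$ vanish.

Conversely, suppose equality holds. Then all $\ell_c=0$ and all $\nu_{c'}=1$. The hypotheses of Lemma 1 spread out from the generic point of $C$ to all but finitely many $c$. Fix one of the remaining free points $c$.

Any $b\in\mathcal B$ with $\mu_1(b)\ge0$ is integral over $A_Q$ for large $Q$, by its characteristic polynomial. The degree zero part $\mathcal N_0$ is the product of the semilocal rings of the curves $C_{\tau'}$ above $c$. Since $\operatorname{gr}\mathcal B=\mathcal N$, we can lift finitely many $O$-module generators of $\mathcal N_0$ to $\mathcal B$. So for large $Q$ the normalisation of $A_Q$ surjects onto $\mathcal N_0$. The $w_{c'}$ then have distinct centres, and the local ring at each centre surjects onto the local ring of $c'$.

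Fix $c'$, and let $m$ run over a basis of $M_{\tau'}$. As $\nu_{c'}=1$, the module $\mathcal N$ has an element of degree $m$ and order zero at $c'$. Lift it to $s'(m)\in\mathcal B$, and extend $s'$ multiplicatively. For large $Q$, each $s'(m)^{e_{c'}}/s(e_{c'}m)$ is a unit at the centre of $w_{c'}$. By normality, $s'(m)/s(m)$ is a unit there for all $m\in M$. So Lemma 1 applies.

Choose one $Q$ that works for the finitely many $c$. Take a subdivision with a ridge $\tau_1\ni v$ inside the dual cone of $Q$. Then $f$ is toroidal over $C_{\tau_1}$. For $n=1$ we have $Q=P=\mathbb N$, so no subdivision is needed. ∎

## 6. Special directions on curves

From now on $n=1$. We use the standard description of Berkovich curves by snc models; see [BN, §2] and [W2, §3]. A non-divisorial point of a skeleton has exactly two directions. The directions at a divisorial point are the closed points $c$ of its residue curve.

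Each such direction has a value group $\Gamma_c\cong\mathbb Z^2$. Let $\operatorname{ord}_c:\Gamma_c\to\mathbb Q$ be the homomorphism that is the identity on $\mathbb Z$ and kills $\pi$. Write its image as $\frac1{\nu_c}\mathbb Z$. This agrees with §3 and needs no model. Call $c$ *special* if $\nu_c>1$.

**(S1)** *The skeleton of a toroidal model contains every special direction at each of its divisorial points.*

Indeed, subdivide so that the point is a vertex. At a free point, (1) gives $\nu_c=1$.

**(S2)** Consider a segment of monomial valuations with exponent lattice $\Lambda=\mathbb Z\xi\oplus\mathbb Z\eta$, on which $\pi$ has leading exponent $m\xi$. Put $t=v(\eta)/v(\xi)$. *At rational $t$, a direction along the segment has $\nu_c$ equal to the denominator of $t$.*

Indeed $\Gamma_c=\Lambda$. If $t=i/\nu$ in lowest terms, the subgroup $\mathbb Z$ is generated by $\nu\eta-i\xi$, so $\operatorname{ord}_c\eta=\pm1/\nu$. In particular, the direction is special if some monomial has value strictly between $0$ and $v(\xi)$.

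## 7. Proof of Theorem D

We construct an infinite path that (S1) forces into the skeleton. It is part of the axis of a Hénon map in the tree of valuations at infinity; compare [FJ].

The cover is visibly finite étale. It is connected, because the right side of the second equation has a simple pole at $z=0$.

**Coordinates.** Put $q=p^2$ and
$$a_0=\frac1{\pi z},\qquad a_1=z,\qquad b_0=z-y^p,\qquad b_1=y.$$
Extend both sequences to all $j\in\mathbb Z$ by
$$a_{j-1}=a_j^q+a_{j+1},\qquad b_{j-1}=b_j^q+b_{j+1}.$$
Any two consecutive terms are coordinates on $\kappa[a_0,a_1]$, respectively $\kappa[b_0,b_1]$. The relation
$$a_j=b_{j-1}+b_j^p \tag{9}$$
holds for $j=1$ by definition and for $j=0$ by the equation of the cover. The recurrence is additive, so (9) holds for all $j$.

We have $\pi^{-1}=a_0a_1$. The group $\mu_{q+1}$ acts on $a_j$ through the character $\zeta^{(-1)^j}$, and its field of invariants is $\kappa(\pi,T)$.

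**The path.** For $t>0$, let $v_{j,t}$ be the monomial valuation in $(a_j,a_{j+1})$ with $v(a_j)=t\,v(a_{j+1})<0$. Scale it so that $v(\pi)=1$; this is possible because nonconstant polynomials have negative value. Define $w_{j,t}$ in the same way using $(b_j,b_{j+1})$. The completions of these valued fields contain $k$, so they define points of type 2 or 3 on the analytic curves.

At $t=q$ the substitution $a_{j+2}=a_j-a_{j+1}^q$ is homogeneous. So $v_{j,q}=v_{j+1,1/q}$, and likewise $w_{j,q}=w_{j+1,1/q}$.

By (9),
$$a_j=b_j^q+b_j^p+b_{j+1},\qquad a_{j+1}=b_j+b_{j+1}^p,\qquad a_{j+2}=b_{j+1}+b_j^p-b_{j+1}^{p^3}.$$
The leading terms for $w_{j,t}$ are as follows. In each row they are algebraically independent, so they determine the restriction.

| Range | Leading terms | Restriction of $w_{j,t}$ |
|---|---|---|
| $1/q<t<p$ | $a_j\sim b_j^q,\quad a_{j+1}\sim b_{j+1}^p$ | $v_{j,\,pt}$ |
| $p<t<q$ | $a_{j+1}\sim b_j,\quad a_{j+2}\sim-b_{j+1}^{p^3}$ | $v_{j+1,\,t/p^3}$ |

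Let $\gamma$ be the path in $\mathbb G_m^{\rm an}$ obtained by concatenating the segments $\{v_{j,t}:1/q\le t\le q\}$ for $j\ge1$ and restricting to $K=k(T)$. Call the points $v_{j,q}$, for $j\ge0$, its *junctions*. By the table and continuity, $w_{j,p}$ lies above $v_{j,q}$. The direction of increasing $t$ at $w_{j,p}$ lies above the forward direction of $\gamma$.

We need three properties.

**(i) At a divisorial point of $\gamma$ that is not a junction, the forward direction is special.** For $1/q<t<q$ and $j\geq1$, the recurrence gives
$$\pi^{-1}=a_0a_1\sim\bigl(a_j^{q+1}\bigr)^{q^{j-1}}. \tag{10}$$
The exponent lattice of $K$ consists of the monomials $a_j^ia_{j+1}^{i'}$ with $i\equiv i'\pmod{q+1}$. In it, $a_j^{q+1}$ is primitive. Since $t>1/q$, the value of $a_ja_{j+1}$ lies strictly between $0$ and the value of $a_j^{q+1}$. Apply (S2).

**(ii) At $w_{j,p}$ the direction of increasing $t$ is special.** For $p<t<q$ we have $a_{j+1}\sim b_j$ and $a_j\sim b_j^q$. By the recurrence, the leading term of $a_0a_1$ is a power of $b_j$. The value of $b_{j+1}$ lies strictly between $0$ and that of $b_j$. Apply (S2).

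**(iii) The point $w_{j,p}$ is the only preimage of its junction.** The cover is a tower of two Galois covers. The valuation $v_{j,q}$ is invariant under $\mu_{q+1}$. The group of $L/k(z)$ adds elements of $\kappa$ to the $b_i$, so it fixes $w_{j,p}$.

**The contradiction.** Suppose $X$ is toroidal, $0,\infty\in D$, and $(X',f^{-1}D)$ is log regular. The initial point $v_{0,q}$ of $\gamma$ is monomial in $\pi$ and $z$. So it lies on the line from $0$ to $\infty$, which is contained in $\Sigma$.

Suppose $\gamma\not\subset\Sigma$. Since $\Sigma$ is closed in the space of valuations, $\gamma$ has a maximal initial segment in $\Sigma$, ending at a point $x$. The forward direction $c$ at $x$ is not in $\Sigma$. Then $x$ is divisorial, and by (i) and (S1) it is a junction.

Subdivide $X$ so that $x$ is a vertex. The normalisation stays log regular, being the induced subdivision of $X'$. Now $c$ is a free point. By (iii), exactly one boundary component of $X'$ passes through each point above $c$. So those points are free points of the toroidal scheme $X'$, and no direction above $c$ is special. This contradicts (ii).

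Hence $\gamma\subset\Sigma$. By (10), at the non-divisorial points of the $j$-th segment, the value of $\pi$ is divisible by $q^{j-1}$ in the value group. But at a non-divisorial point of an edge $\sigma$ the value group is $M_\sigma$, and $\Sigma$ has finitely many edges. This is a contradiction. ∎

## 8. Proof of Theorem C

The tame case is known, so let $\operatorname{char}\kappa=p>0$. Put $G=\operatorname{Gal}(L/K)$ and $U'=f^{-1}U$. By resolution of excellent surfaces, choose an snc modification $X_0\to X$ and a $G$-equivariant snc modification $Y_0\to X'$. Take them to be isomorphisms over $U$ and $U'$.

### Twigs

Blowing up a node of an snc model does not change the skeleton. Now blow up a free point with parameters $(x,y)$, where $\pi$ is a unit times $x^m$. This attaches to the skeleton the segment of monomial valuations with $t=v(y)/v(x)\in[0,1]$. Call that segment a *twig* of multiplicity $m$.

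Every divisorial valuation is reached by point blow-ups. So the points of type 2 and 3 outside the skeleton form a forest, which we orient outward. Each outward segment is a finite concatenation of initial pieces of twigs.

Let $t\in(0,1]$ be rational with denominator $\nu$; call $\nu$ the *index* of the point. The residue curve there is $\mathbb P^1$. If $t<1$, the direction continuing the twig is special. Every other outward direction is non-special and starts a twig of multiplicity $m\nu$. We say a path *turns* when it leaves its twig at some $t<1$.

Enlarge the skeleton by finitely many outward segments with divisorial ends. If the resulting graph contains all special directions at its divisorial points, then it contains every twig that it enters. It is therefore the skeleton of an iterated blow-up.

### The closure process

Let $\Gamma_0$ be a $G$-stable enlargement of the skeleton of $Y_0$ by finitely many such segments, containing the preimage of the skeleton of $X_0$. It exists because that preimage is a finite graph by Theorem A, and the unbounded edges agree near the punctures. An outward path from $\Gamma_0$ maps injectively to an outward path from $\Gamma_0/G$. Stabilisers decrease along it.

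Construct $\Gamma_{i+1}$ from $\Gamma_i$ as follows.

- For each special direction leaving $\Gamma_i$, add the rest of its twig.
- For each special direction leaving $\Gamma_i/G$, add the preimage of the rest of its twig.

There are finitely many such directions by (S1), since each graph lies in some snc skeleton.

Suppose the process stops at $\Gamma$. Then $\Gamma$ and $\Gamma/G$ are the skeleta of snc models $Y_1$ and $X_1$. Blow up nodes of $X_1$ until every vertex of $Y_1$ maps to a vertex. Subdivide $Y_1$ at the preimages of the vertices of $X_1$. The result has the same vertical prime divisors as the normalisation of $X_1$, so the two normal proper models coincide. Its skeleton is the preimage of that of $X_1$, so nodes lie over nodes. This is Theorem C.

Suppose instead that the process never stops. A segment added at stage $i+1$ starts at a non-initial point of a segment added at stage $i$. König's lemma gives an infinite outward path $\gamma$ with the following property.

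$(*)$ *At each divisorial point, the forward direction of $\gamma$ or of $\phi\gamma$ is special.*

Where a piece added from upstairs ends, $\gamma$ leaves its twig, so the next piece comes from downstairs. The same holds with the roles exchanged. So both $\gamma$ and $\phi\gamma$ pass through infinitely many twigs.

Discard an initial part so that all points of $\gamma$ have the same stabiliser $H$, of order $h$. Use primes for upstairs data.

At a non-divisorial point, the twig coordinates give bases $(\xi,\eta)$ and $(\xi',\eta')$ of the value groups $\Lambda\subset\Lambda'$. The index is $h$, since the point is defectless with residue field $\kappa$. Since $m\xi=m'\xi'$ and orientations agree,
$$\xi=a\xi',\qquad\eta=j\xi'+b\eta',\qquad t=\frac{j+bt'}a, \tag{11}$$
with $j\in\mathbb Z$ and positive integers $a=m'/m$ and $b=h/a$.

### Step 1: $b$ is a power of $p$

Suppose a prime $l\ne p$ divides $b=[\Lambda':\Lambda+\mathbb Z\xi']$. Then $\Lambda'/\Lambda$ has a character of order $l$ that is trivial on $\xi'$. By ramification theory, $H\to\operatorname{Hom}(\Lambda'/\Lambda,\kappa^\times)$ is surjective. So some $g\ne1$ in $H$, of $l$-power order, has $gx'/x'$ with residue $1$.

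The element $g$ acts on the regular local ring with parameters $(x',y')$ at which the twig starts. By averaging we may assume $gx'=x'$ and $gy'=\zeta y'$. Being tame, $g$ acts trivially on the quotient by $y'$. The generic point of that quotient lies in $U'$, which contradicts étaleness.

### Step 2: at a turn of either path, both indices $\nu,\nu'$ are powers of $p$ greater than $1$

By $(*)$, when one path turns the other follows a special direction. So $\nu,\nu'>1$, and only one path turns. The number $b=hm/m'$ is divided by $\nu'$ if $\gamma$ turns, and multiplied by $\nu$ if $\phi\gamma$ turns. By Step 1, the index of the turning path is a power of $p$.

Let $d$ be the degree of the map of residue curves. The inward direction upstairs is the only preimage of the inward direction downstairs, so its ramification index is $d$. Computing the order of $\eta$ in that direction in two ways gives
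$$b\nu=d\nu',$$
where $b$ is the value before the turn.

If $\phi\gamma$ turns, then $\nu'$ divides $b\nu$, a power of $p$.

If $\gamma$ turns, then $H$ fixes three points of the residue curve $\mathbb P^1$: the inward, the special outward and the forward directions. So $H$ acts trivially on it, and the residue extension is purely inseparable. Thus $d$ is a power of $p$, and so is $\nu$.

### Step 3: there are only finitely many turns

Parametrise $\gamma$ by $s$, with $s=0$ at a divisorial point and
$$ds=\frac{dt}{m^2}=\frac{h\,dt'}{m'^2}.$$
The two expressions agree by (11). On the current twigs, $t$ and $t'$ are affine functions of $s$ with rational coefficients. Regard them as functions on $\mathbb Q_p$, and consider the balls
$$Z=\{s:t(s)\in\mathbb Z_p\},\qquad Z'=\{s:t'(s)\in\mathbb Z_p\}.$$
Their radii $\rho,\rho'$ satisfy
$$\rho'/\rho=|b/a|_p\in[1/h,\,h]. \tag{12}$$

At the end of a twig, $t$ is replaced by $t-1$, so the ball does not change. If $\phi\gamma$ turns at $s_0$, then $t$ is replaced by $\nu^2(t-t(s_0))$. So $Z$ grows, and $\rho$ is multiplied by $\nu^2$. The same statements hold upstairs.

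Suppose there are infinitely many turns. By (12) both radii tend to infinity, so eventually both balls contain $0$. At each later turn $s_0$, Step 2 gives $|t(s_0)|_p=\nu>1$ and $|t'(s_0)|_p=\nu'>1$. Hence
$$|s_0|_p=\nu\rho=\nu'\rho'.$$
The ratio $\rho'/\rho$ is therefore $\nu/\nu'$ before the turn and $(\nu\nu')^{\pm1}$ after it. So $|\log_p(\rho'/\rho)|$ increases by at least $2$ at every turn. This contradicts (12).

### Step 4: conclusion

Eventually both paths run through infinitely many complete twigs, with $m$ and $m'$ constant. The successive blow-ups upstairs replace $y'$ by $y'/x'-c_i$ with $c_i\in k^\circ$. They define a formal parameter $\hat y'=y'-\sum_{i\geq1} c_ix'^{\,i}$. The quotient of the completed local ring by $\hat y'$ is a discrete valuation ring, finite of degree $m'$ over $k^\circ$.

So $\gamma$ converges to a closed point $P'\in U'$ of degree $m'$. Likewise $\phi\gamma$ converges to $P=f(P')$, of degree $m$.

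The group $H$ fixes $P'$. By étaleness it acts faithfully on $k(P')/k(P)$. Thus $h\le m'/m=a$, so $b=1$. By (11), $t'$ is an integer whenever $t$ is. At the end of a twig of $\phi\gamma$, neither forward direction is then special. This contradicts $(*)$.

So the process stops, and Theorem C follows. ∎
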